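\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Fractional local times: a short proof]{Approximation of fractional local times and their derivatives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the first and second order limit theorems of Jaramillo, Nourdin and Peccati for kernel statistics of a fractional Brownian motion observed at high frequency. After any positive time, the process is the sum of one Gaussian variable and a process independent of that variable. Plancherel's identity then reduces the problem to two elementary bounds for the function $v\mapsto e^{-\xi^2|v|^{2H}/2}$. We obtain a single expansion, of arbitrary order, whose remainder is estimated uniformly in time. In particular, the convergence to the $\ell$-th derivative of the local time is uniform on $[0,T]$ for all $H<1/(2\ell+1)$, as those authors conjectured.
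\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $X=\{X_t:t\geq0\}$ be a fractional Brownian motion (fBm) of index $H\in(0,1)$, that is, a continuous centered Gaussian process with $X_0=0$ and $\E[(X_t-X_s)^2]=|t-s|^{2H}$. For an integer $\ell\geq0$, a level $\lambda\in\R$, an exponent $a>0$ and a real kernel $g$, consider the statistic
\[
G^{(n,\ell)}_{t,\lambda,a}[g]:=\sum_{i=2}^{\lfloor nt\rfloor}g^{(\ell)}\big(n^a(X_{\frac{i-1}{n}}-\lambda)\big),\qquad t\geq0,
\]
where empty sums are zero. Jaramillo, Nourdin and Peccati \cite{JNP} showed that, after normalization, it approximates the $\ell$-th derivative of the local time of $X$, and they identified the leading term of the error. The purpose of this paper is to prove their results by a much shorter argument.

\subsection{Local times}
Let $\phi_\varepsilon$ be the centered Gaussian density with variance $\varepsilon$, and let $k\geq0$ be an integer with $H(2k+1)<1$. As in \cite{JNP}, the \emph{derivative of order $k$ of the local time} at $\lambda$ is the version, continuous in $t$, of the $L^2(\Omega)$-limit
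\begin{equation}\label{e:L}
L^{(k)}_t(\lambda):=\lim_{\varepsilon\to0}\int_0^t\phi_\varepsilon^{(k)}(X_u-\lambda)\,du.
\end{equation}
The case $k=0$ is the usual local time. The Fourier approach to these objects goes back to Berman \cite{Ber}; see also \cite[Section 28]{GH}. We do not assume that they exist, since this will come out of the proof.

\subsection{Earlier work in the fractional case}
For $\ell=0$ and $a=H$, the law of large numbers is due to Jeganathan \cite{Jeg}, and a functional version to Podolskij and Rosenbaum \cite{PR}. Rates, the case $\ell\geq1$ and the second order term are the subject of \cite{JNP}. There the error is cut into four pieces, whose second moments are bounded near and away from the diagonal by estimates on conditional variances. Uniformity in time rests on a tightness criterion and on higher moments of $L^{(\ell)}$, and the second order theorem also uses Malliavin calculus. Expansions for the continuous-time analogue, where no sampling error arises, were later obtained in \cite{JNNP,HLX,Hong}.

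The closest work in method is that of Altmeyer \cite{Alt}. He bounds the error of Riemann sums at a fixed time by Plancherel's identity, after \emph{adding} to the process an independent variable with a bounded density. For the fBm started at zero he uses a different argument, for bounded test functions and $H\leq1/2$, and deduces a rate for a local time estimator. Bounds related to Proposition \ref{p:two} below have also been obtained by stochastic sewing \cite{Le,BDG,BLM}. We use none of these results.

\subsection{A representative statement}
The following case of Theorem \ref{t:main} concerns kernels of zero energy, meaning those with vanishing integral.

\begin{Theorem}\label{t:rep}
Let $H<1/3$ and $f=g'$, where $g$ is of class $C^1$ and has compact support. If $T>0$, $0<\kappa\leq1$ and $H(2\kappa+3)<1$, then
\[
\E\Big[\sup_{t\in[0,T]}\Big|n^{2H-1}\sum_{i=2}^{\lfloor nt\rfloor}f\big(n^H(X_{\frac{i-1}{n}}-\lambda)\big)-L^{(1)}_t(\lambda)\int_\R g(x)\,dx\Big|^2\Big]=O(n^{-2H\kappa}).
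\]
\end{Theorem}

In \cite{JNP} this rate is proved for fixed $t$, and uniform convergence on $[0,T]$ is proved for $H<1/4$.

\subsection{Some heuristic considerations}
Computing $\E[F(X_u)F(X_v)]$ by Fourier inversion gives an integral over two frequencies, involving a covariance matrix that degenerates on the diagonal. Most of the work in \cite{JNP} is spent on such integrals. If the starting point were distributed according to Lebesgue measure, only one frequency would survive, and only the variance of $X_u-X_v$ would matter.

Our observation is that an upper bound of this form needs no added randomness. On $[s,\infty)$ the fBm already \emph{contains} an independent Gaussian shift of size $s^H$. Replacing its law by Lebesgue measure costs a factor $s^{-H}$, which is harmless because $H<1$. The sampling error then becomes the error of a Riemann sum for the deterministic function $v\mapsto e^{-\xi^2|u-v|^{2H}/2}$, whose total variation is at most $2$ for every frequency $\xi$.

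\subsection{Further notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and set
\[
w(x):=1+|x|,\qquad \widehat g(\xi):=\int_\R e^{-\ii\xi x}g(x)\,dx,\qquad \mu_j[g]:=\int_\R x^jg(x)\,dx.
\]
For $\beta>0$, the class $\mathcal K^\ell_\beta$ of \cite{JNP} consists of those $g$ whose weak derivatives of orders $0,\dots,\ell$ are integrable, and for which
\[
\|g\|_{\ell,\beta}:=\|w^\beta g\|_1+\|g^{(\ell)}\|_2<\infty.
\]
Functions are identified with Borel representatives. The choice is immaterial, as $X_u$ has a density for $u>0$. For a process $U$ we put
\[
\|U\|_{*,T}:=\E\Big[\sup_{t\in[0,T]}|U_t|^2\Big]^{1/2}.
\]
Sums over $j<\beta$ run over the integers $0\leq j<\beta$.

\subsection{Main results}

\begin{Theorem}\label{t:main}
Let $\ell\geq0$ be an integer, and let $a,\beta>0$ satisfy
\begin{equation}\label{e:cond}
(a\vee H)(2\ell+2\beta+1)<1.
\end{equation}
The processes $L^{(\ell+j)}(\lambda)$, $0\leq j<\beta$, exist. For $g\in\mathcal K^\ell_\beta$, define
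\[
R^{(n)}_t[g]:=n^{a(\ell+1)-1}G^{(n,\ell)}_{t,\lambda,a}[g]-\sum_{j<\beta}\frac{(-1)^j\mu_j[g]}{j!\,n^{aj}}\,L^{(\ell+j)}_t(\lambda).
\]
Then for each $T>0$ there is a constant $C$, independent of $n$, $\lambda$ and $g$, such that
\begin{equation}\label{e:main}
\|R^{(n)}[g]\|_{*,T}\leq C\,n^{-a\beta}\,\|g\|_{\ell,\beta},\qquad n\geq1.
\end{equation}
\end{Theorem}

The choices $\beta=\kappa$ and $\beta=1+\kappa$ give the two main theorems of \cite{JNP}, namely Theorems 1.5 and 1.9 there. (We follow the numbering of the arXiv version.)

\begin{Corollary}\label{c:JNP}
Let $0<a\leq H$, $\kappa\in(0,\frac12)$ and $T>0$, and write
\[
Z^{(n)}_t:=n^{a(\ell+1)-1}G^{(n,\ell)}_{t,\lambda,a}[g]-\mu_0[g]L_t^{(\ell)}(\lambda).
\]
\begin{enumerate}
\item[(i)] If $H(2\ell+2\kappa+1)<1$ and $g\in\mathcal K^\ell_\kappa$, then
\[
\E\Big[\sup_{t\in[0,T]}|Z^{(n)}_t|^2\Big]\leq Cn^{-2a\kappa}\|g\|_{\ell,\kappa}^2.
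\]
\item[(ii)] If $H(2\ell+2\kappa+3)<1$ and $g\in\mathcal K^\ell_{1+\kappa}$, then
\[
\E\Big[\sup_{t\in[0,T]}\big|n^aZ^{(n)}_t+\mu_1[g]L^{(\ell+1)}_t(\lambda)\big|^2\Big]\leq Cn^{-2a\kappa}\|g\|_{\ell,1+\kappa}^2.
\]
\end{enumerate}
In particular, both suprema tend to zero in probability.
\end{Corollary}

\begin{Remark}[Regarding uniform convergence]
Corollary \ref{c:JNP} contains all the functional convergences in those two theorems. To include the time origin, \cite{JNP} assumes in addition that $H<1/(2\ell+2)$ in (i) when $\ell\geq1$, and that $H<1/(2\ell+4)$ in (ii). That the first restriction can be dropped was conjectured in \cite[Remark 1.7]{JNP}. The Sobolev norm $\|g\|_{W^{2,1}}$ in the second order bound of \cite{JNP} is not needed either.
\end{Remark}

\begin{Remark}[Regarding the rates]\label{r:rates}
The two theorems are printed with the factors $n^{-((2a\kappa)\wedge\kappa)}$ and $n^{-2a\kappa}$ bounding an \emph{unsquared} $L^2(\Omega)$-norm. These inequalities have to be read with all norms squared. The proofs in \cite{JNP} produce these factors for second moments, and the special case \cite[Theorem 1.1(1)]{JNP} is stated for the second moment. Moreover, Lemma \ref{l:sharp} shows that the unsquared inequalities are false, because $n^{-a\beta}$ is the best possible factor in \eqref{e:main}. Corollary \ref{c:JNP} implies the squared inequalities, and improves the exponent of the first when $a>1/2$.
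\end{Remark}

\subsection{Plan}
Section \ref{s:prelim} establishes a second moment inequality, from which Theorem \ref{t:main} is deduced in Section \ref{s:proof}. Section \ref{s:app} contains a standard chaining lemma and the optimality of the rate.

\section{Preliminaries}\label{s:prelim}

From now on, $F$ is a real function in $L^1(\R)\cap L^2(\R)$. The letter $C$ denotes constants depending at most on $H,T,\ell,a,\beta$ and on the parameter $\theta$ introduced below. Since the density of $X_u$ is bounded by $u^{-H}$,
\begin{equation}\label{e:one}
\E[F(X_u)^2]\leq u^{-H}\|F\|_2^2,\qquad u>0.
\end{equation}
In particular, all the integrals of $F(X_u)$ below converge absolutely, almost surely.

\subsection{An independent shift inside the fBm}
We use the representation of Mandelbrot and Van Ness \cite{MVN}, with time reversed. For $t\geq0$ and $r>0$, let
\[
K_t(r):=r^{H-\frac12}-(r-t)^{H-\frac12}\mathbf 1_{\{r>t\}}.
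\]
Then $K_0=0$, and $K_1\in L^2(0,\infty)$ because $2H-1>-1$ and $K_1(r)=O(r^{H-3/2})$ at infinity. For $s<t$, the substitution $r=s+(t-s)x$ gives $\|K_t-K_s\|=(t-s)^H\|K_1\|$, with norms in $L^2(0,\infty)$. Hence, if $W$ is a Brownian motion and $c_H:=1/\|K_1\|$, the continuous version of
\[
X_t=c_H\int_0^\infty K_t(r)\,dW_r
\]
is a fBm. Our statements depend only on the law of $X$, so we take $X$ of this form.

Fix $s>0$. On $(0,s)$, the kernels $K_u$ with $u\geq s$ all coincide. Therefore
\begin{equation}\label{e:split}
X_u=\zeta+Y_u\quad(u\geq s),\qquad \zeta:=c_H\int_0^sr^{H-\frac12}dW_r,\qquad Y_u=c_H\int_s^\infty K_u(r)\,dW_r.
\end{equation}
The variable $\zeta$ is independent of the continuous process $Y=\{X_u-\zeta:u\geq s\}$. It is Gaussian with variance $c_H^2s^{2H}/(2H)$, so its density is bounded by $Cs^{-H}$.

\subsection{A Fourier bound for second moments}
The computation below is that of \cite{Ber,Alt}, applied to the shift $\zeta$.

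\begin{Lemma}\label{l:key}
If $s>0$ and $\nu$ is a finite signed measure on $[s,\infty)$, then
\[
\E\Big[\Big(\int F(X_u)\,\nu(du)\Big)^2\Big]\leq Cs^{-H}\int_\R|\widehat F(\xi)|^2\,Q_\nu(\xi)\,d\xi,
\]
where
\[
Q_\nu(\xi):=\iint e^{-\frac12\xi^2|u-v|^{2H}}\nu(dv)\,\nu(du).
\]
\end{Lemma}

\begin{proof}
For a fixed path of $Y$, the function $\Psi(x):=\int F(x+Y_u)\,\nu(du)$ is the convolution of $F$ with a finite signed measure, and $\widehat\Psi(\xi)=\widehat F(\xi)\int e^{\ii\xi Y_u}\nu(du)$. By \eqref{e:split}, the quantity to be bounded is $\E[\Psi(\zeta)^2]$. Integrating first with respect to $\zeta$, and then applying Plancherel's identity, we get
\[
\E[\Psi(\zeta)^2]\leq Cs^{-H}\,\E\int_\R\Psi(x)^2dx=\frac{Cs^{-H}}{2\pi}\int_\R|\widehat F(\xi)|^2\,\E\Big[\Big|\int e^{\ii\xi Y_u}\nu(du)\Big|^2\Big]d\xi.
\]
The last expectation equals $Q_\nu(\xi)$, since $Y_u-Y_v=X_u-X_v$.
\end{proof}

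\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix $T>0$ and write
\[
A_t[F]:=\int_0^tF(X_u)\,du,\qquad S^{(n)}_t[F]:=\frac1n\sum_{i=2}^{\lfloor nt\rfloor}F(X_{\frac{i-1}{n}}).
\]
We first bound the integral, and its distance to the sum, for a general $F$. To pass from increments to suprema we use Kolmogorov's chaining, in the form proved in Lemma \ref{l:chain}: if $\theta\in(0,1)$ and $U$ is a continuous process with $U_0=0$ and
\begin{equation}\label{e:incr}
\E[(U_t-U_s)^2]\leq M^2s^{-H}(t-s)^{2-\theta},\qquad 0<s<t\leq T,
\end{equation}
then $\|U\|_{*,T}\leq CM$.

\begin{Proposition}\label{p:two}
For every $\theta\in(0,1)$ and $n\geq1$,
\begin{align}
\|A[F]\|_{*,T}^2&\leq C\int_\R|\widehat F(\xi)|^2\,w(\xi)^{-\theta/H}d\xi,\label{e:A}\\
\|S^{(n)}[F]-A[F]\|_{*,T}^2&\leq Cn^{-\theta}\|F\|_2^2.\label{e:S}
\end{align}
\end{Proposition}

\begin{proof}
Let $0<s<t\leq T$. In both parts we use that $x\wedge y\leq x^{1-\theta}y^\theta$ for $x,y\geq0$.

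For \eqref{e:A}, let $\nu$ be Lebesgue measure on $[s,t]$. By scaling, $\int_\R e^{-\xi^2|v|^{2H}/2}dv=C|\xi|^{-1/H}$. Thus
\[
Q_\nu(\xi)\leq C(t-s)\big((t-s)\wedge|\xi|^{-1/H}\big)\leq C(t-s)^{2-\theta}w(\xi)^{-\theta/H},
\]
where for $|\xi|\leq1$ we used $t-s\leq T$. By Lemma \ref{l:key}, $A[F]$ satisfies \eqref{e:incr} with $M^2$ given by the right side of \eqref{e:A}. This proves \eqref{e:A}.

For \eqref{e:S}, put $\bar v:=\lceil nv\rceil/n$ and consider the continuous process
\[
D_t:=\int_0^t\big(F(X_{\bar v})-F(X_v)\big)\,dv.
\]
Then $D_t-D_s=\int F(X_u)\,\nu(du)$, where now $\nu$ is defined by
\[
\int\psi\,d\nu=\int_s^t\big(\psi(\bar v)-\psi(v)\big)\,dv.
\]
This measure is carried by $[s,\infty)$, since $\bar v\geq v$, and $|\nu|$ has mass at most $2(t-s)$. Fix $u$ and $\xi$, and take $\psi(v)=e^{-\xi^2|u-v|^{2H}/2}$. This function has values in $[0,1]$ and is monotone on each side of $u$. Its oscillations over the intervals $[\frac{k-1}{n},\frac kn]$ therefore add up to at most $2$, and so $|\int\psi\,d\nu|\leq(t-s)\wedge\frac2n$. Integrating in $u$ gives
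\[
Q_\nu(\xi)\leq2(t-s)\Big((t-s)\wedge\frac2n\Big)\leq4(t-s)^{2-\theta}n^{-\theta}.
\]
By Lemma \ref{l:key} and Plancherel's identity, $D$ satisfies \eqref{e:incr} with $M^2=Cn^{-\theta}\|F\|_2^2$. Hence $\|D\|_{*,T}^2\leq Cn^{-\theta}\|F\|_2^2$.

Finally, let $t':=((\lfloor nt\rfloor-1)\vee0)/n$. Then $0\leq t-t'\leq2/n$ and
\[
S^{(n)}_t[F]-A_t[F]=D_{t'}-\int_{t'}^tF(X_u)\,du.
\]
By Cauchy--Schwarz, the square of the last integral is at most $\frac2n\int_0^TF(X_u)^2du$ for all $t\in[0,T]$. By \eqref{e:one}, this bound has expectation at most $Cn^{-1}\|F\|_2^2$, and \eqref{e:S} follows.
\end{proof}

The theorem now follows in three steps.

\medskip\noindent\emph{Step 1: existence of the derivatives.}
Suppose that $H(2k+1)<1$, and choose $\theta$ with $H(2k+1)<\theta<1$, so that $w^{2k-\theta/H}$ is integrable. The Fourier transform of $\phi^{(k)}_\varepsilon(\cdot-\lambda)$ is $(\ii\xi)^ke^{-\ii\lambda\xi-\varepsilon\xi^2/2}$. By dominated convergence, it converges in $L^2(w(\xi)^{-\theta/H}d\xi)$ as $\varepsilon\to0$. By \eqref{e:A} and linearity, $A[\phi_\varepsilon^{(k)}(\cdot-\lambda)]$ is then Cauchy in $L^2(\Omega;C[0,T])$, for every $T$. So the limit \eqref{e:L} exists, has a continuous version, and is attained in the norm $\|\cdot\|_{*,T}$. Under \eqref{e:cond}, this applies to $k=\ell+j$ for all $0\leq j<\beta$.

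\medskip\noindent\emph{Step 2: the sampling error.}
By \eqref{e:cond}, we can fix $\theta$ such that
\begin{equation}\label{e:theta}
(a\vee H)(2\ell+2\beta+1)<\theta<1.
\end{equation}
Let $F_n(x):=n^{a(\ell+1)}g^{(\ell)}(n^a(x-\lambda))$, so that $S^{(n)}_t[F_n]=n^{a(\ell+1)-1}G^{(n,\ell)}_{t,\lambda,a}[g]$. We have $F_n\in L^1(\R)\cap L^2(\R)$, with
\[
\|F_n\|_2^2=n^{a(2\ell+1)}\|g^{(\ell)}\|_2^2,\qquad \widehat{F_n}(\xi)=(\ii\xi)^\ell e^{-\ii\lambda\xi}\,\widehat g(n^{-a}\xi).
\]
Since $a(2\ell+1)-\theta<-2a\beta$, inequality \eqref{e:S} yields
\begin{equation}\label{e:sampling}
\|S^{(n)}[F_n]-A[F_n]\|_{*,T}\leq Cn^{-a\beta}\|g^{(\ell)}\|_2.
\end{equation}

\medskip\noindent\emph{Step 3: the smoothing error.}
As in \cite{JNP,Hong}, we expand $\widehat g$ at the origin. Let $m$ be the integer with $m<\beta\leq m+1$. By Taylor's formula,
\[
\Big|e^{\ii y}-\sum_{j=0}^m\frac{(\ii y)^j}{j!}\Big|\leq2\big(|y|^m\wedge|y|^{m+1}\big)\leq2|y|^\beta,\qquad y\in\R.
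\]
Take $y=-n^{-a}\xi x$ and integrate against $g(x)\,dx$. With $b_j:=(-1)^j\mu_j[g]/(j!\,n^{aj})$, this gives
\begin{equation}\label{e:taylor}
\Big|\widehat g(n^{-a}\xi)-\sum_{j<\beta}b_j(\ii\xi)^j\Big|\leq2n^{-a\beta}|\xi|^\beta\,\|w^\beta g\|_1.
\end{equation}
Now apply \eqref{e:A} to $F=F_n-\sum_{j<\beta}b_j\phi_\varepsilon^{(\ell+j)}(\cdot-\lambda)$ and let $\varepsilon\to0$. The left side converges by Step 1. On the right side, the integrand is dominated by a multiple of $w^{2\ell+2\beta-\theta/H}$, which is integrable by \eqref{e:theta}. Using \eqref{e:taylor} in the limit, we obtain
\begin{align*}
\Big\|A[F_n]-\sum_{j<\beta}b_jL^{(\ell+j)}(\lambda)\Big\|_{*,T}^2
&\leq C\int_\R|\xi|^{2\ell}\Big|\widehat g(n^{-a}\xi)-\sum_{j<\beta}b_j(\ii\xi)^j\Big|^2w(\xi)^{-\theta/H}d\xi\\
&\leq Cn^{-2a\beta}\|w^\beta g\|_1^2.
\end{align*}
Together with \eqref{e:sampling} and the triangle inequality, this proves \eqref{e:main}. \qed

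\section{Appendix}\label{s:app}

We first prove the form of Kolmogorov's chaining used in Section \ref{s:proof}.

\begin{Lemma}\label{l:chain}
Let $\theta\in(0,1)$, and let $U$ be a continuous process with $U_0=0$ that satisfies \eqref{e:incr}. Then $\|U\|_{*,T}\leq CM$, where $C$ depends only on $H$, $\theta$ and $T$.
\end{Lemma}

\begin{proof}
For $j\geq1$ and $m\geq0$, put $\tau_j:=2^{-j}T$ and divide $[\tau_j,2\tau_j]$ into $2^m$ equal intervals. Let $V_{j,m}$ be the largest absolute increment of $U$ between the endpoints of one of them. Bounding a maximum of squares by their sum, we get
\[
\E[V_{j,m}^2]\leq2^mM^2\tau_j^{-H}(2^{-m}\tau_j)^{2-\theta}=M^2\,\tau_j^{2-\theta-H}\,2^{-m(1-\theta)}.
\]
By binary expansion and continuity, $|U_t-U_{\tau_j}|\leq\sum_mV_{j,m}$ for $t\in[\tau_j,2\tau_j]$. Since $U_{\tau_j}\to0$, it follows that $\sup_{t\leq T}|U_t|\leq\sum_{j,m}V_{j,m}$. As $2-\theta-H>0$ and $1-\theta>0$, Minkowski's inequality bounds $\|U\|_{*,T}$ by $M$ times a product of two convergent geometric series.
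\end{proof}

The last lemma plays no part in the proof of Theorem \ref{t:main}. It justifies Remark \ref{r:rates}.

\begin{Lemma}\label{l:sharp}
Assume \eqref{e:cond}, and fix $t>0$ and $\lambda\in\R$. There are translates $g_n$ of $\phi_1$ such that
\[
\|w^\beta g_n\|_1=O(n^{a\beta})\qquad\text{and}\qquad\lim_{n\to\infty}\|R^{(n)}_t[g_n]\|_{L^2(\Omega)}>0.
\]
Consequently, the factor $n^{-a\beta}$ in \eqref{e:main} cannot be replaced by $o(n^{-a\beta})$. This remains so at a fixed time, and if translation invariant terms such as $\|g^{(\ell)}\|_2^2$ or $\|g\|_{W^{2,1}}$ are added to $\|g\|_{\ell,\beta}$.
\end{Lemma}

\begin{proof}
Fourier inversion in \eqref{e:L} gives
\[
\E[L^{(\ell)}_t(x)]=\frac1{2\pi}\int_\R e^{-\ii x\xi}h(\xi)\,d\xi,\qquad h(\xi):=(\ii\xi)^\ell\int_0^te^{-\frac12\xi^2u^{2H}}du,
\]
where $h=O(w^{\ell-1/H})$ is integrable and not identically zero. So $x\mapsto\E[L^{(\ell)}_t(x)]$ tends to zero at infinity without vanishing identically, and is therefore not a polynomial. Hence there is $y\in\R$ for which
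\[
\Delta:=L_t^{(\ell)}(\lambda+y)-\sum_{j<\beta}\frac{(-y)^j}{j!}L_t^{(\ell+j)}(\lambda)
\]
has nonzero mean. Let $g_n(x):=\phi_1(x-n^ay)$. Then $\|w^\beta g_n\|_1=O(n^{a\beta})$, $n^{-aj}\mu_j[g_n]\to y^j$, and
\[
G^{(n,\ell)}_{t,\lambda,a}[g_n]=G^{(n,\ell)}_{t,\lambda+y,a}[\phi_1].
\]
Theorem \ref{t:main}, applied to $\phi_1$ at the level $\lambda+y$, now shows that $R^{(n)}_t[g_n]\to\Delta$ in $L^2(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} R. Altmeyer. Approximation of occupation time functionals. \emph{Bernoulli} \textbf{27} (2021). arXiv:1706.03418.

\bibitem{Ber} S. M. Berman. Local times and sample function properties of stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} \textbf{137} (1969), 277--299.

\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. arXiv:1909.07961.

\bibitem{BLM} O. Butkovsky, K. L\^e and L. Mytnik. Stochastic equations with singular drift driven by fractional Brownian motion. arXiv:2302.11937.

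\bibitem{GH} D. Geman and J. Horowitz. Occupation densities. \emph{Ann. Probab.} \textbf{8} (1980), 1--67.

\bibitem{Hong} M. Hong. Exact convergence rates to derivatives of local time for some self-similar Gaussian processes. arXiv:2407.05514.

\bibitem{HLX} M. Hong, H. Liu and F. Xu. Limit theorems for additive functionals of some self-similar Gaussian processes. arXiv:2305.13146.

\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati. Limit theorems for additive functionals of the fractional Brownian motion. arXiv:2107.14294.

\bibitem{JNP} A. Jaramillo, I. Nourdin and G. Peccati. Approximation of fractional local times: zero energy and derivatives. \emph{Ann. Appl. Probab.} \textbf{31} (2021), 2143--2191. arXiv:1903.08683.

\bibitem{Jeg} P. Jeganathan. Convergence of functionals of sums of r.v.s to local times of fractional stable motions. \emph{Ann. Probab.} \textbf{32} (2004), 1771--1795.

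\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} \textbf{25} (2020). arXiv:1810.10500.

\bibitem{MVN} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.} \textbf{10} (1968), 422--437.

\bibitem{PR} M. Podolskij and M. Rosenbaum. Asymptotic behavior of local times related statistics for fractional Brownian motion. arXiv:1710.08208.

\end{thebibliography}

\end{document}
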